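\documentclass[aps,prd,twocolumn,nofootinbib,secnumarabic]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\Li}{{\rm Li}}

\begin{document}

\title{Can $N_{\rm eff}$ fall below 3 without changing Big Bang Nucleosynthesis?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known ways of reaching $\Neff\simeq2.8$ at CMB times heat the photons and reduce the primordial deuterium abundance, whose most recent predictions already lie below the measured value. We first show that this reduction is generic. If the Universe is never stiffer than radiation after nucleosynthesis and loses no photons, then $\Neff=2.81$ lowers D/H by at least $2.4\%$ at fixed helium abundance and baryon density. We then construct a model that avoids it. Neutrinos couple weakly to heavy pseudoscalars, which a rolling scalar field makes massless at $T\sim{\rm keV}$. The neutrino bath does work on the field, and this energy redshifts away as $a^{-6}$. In the adiabatic limit, two conservation laws give $\Neff=2.92$, $2.83$ and $2.77$ for one, two and three pseudoscalars, independently of masses and couplings. Helium and deuterium are standard to one part in $10^4$, the photon bath is untouched, and all dark radiation free-streams at recombination. The model needs no narrow window of masses or lifetimes, but its scalar potential is fine-tuned. A detection of $\Neff\simeq2.8$ by the Simons Observatory would therefore not require new electromagnetic physics near the time of nucleosynthesis.
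\end{abstract}

\maketitle

\section{Introduction}

Once electrons and positrons have annihilated, the radiation density of the Universe is conventionally written as
\begin{equation}
\rho_{\rm rad}=\rho_\gamma\,(1+c\,\Neff),\quad c=\tfrac78\left(\tfrac4{11}\right)^{4/3}=0.2271 .
\end{equation}
The Standard Model (SM) gives $\Neff=3.044$~\cite{SM}. Big Bang Nucleosynthesis (BBN) tests this value in the first minutes, and the Cosmic Microwave Background (CMB) tests it at eV temperatures.

The first test agrees with the SM: the measured helium abundance is $Y_{\rm P}=0.2458\pm0.0013$~\cite{LBT}. The second comes out somewhat low~\cite{SPA}:
\begin{equation}\label{eq:cmb}
\Neff=2.81\pm0.12\quad[\text{Planck+ACT+SPT}].
\end{equation}
This preference is mild, and with DESI data it moves to $3.02\pm0.11$~\cite{Loverde} (see also~\cite{Goldstein}). The Simons Observatory aims at $\sigma(\Neff)\simeq0.045$~\cite{SO}, enough to decide the matter.

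Escudero, Ovchynnikov and Weiner~\cite{EOW} surveyed the physics that could give $\Neff\simeq2.8$ and found two simple options. One is a thermal electrophilic relic of mass $8$--$13$~MeV. The other is a $250$--$600$~MeV particle that decays electromagnetically with a lifetime of $0.05$--$100$~s. They noted that both lower the deuterium abundance. They also argued that taking energy from neutrinos after BBN can help only if the energy ends up in photons.

Related studies have concentrated on photon injection~\cite{Sobotka,Injection}. Loverde, Saravanan and Weiner~\cite{Loverde} observed that the ACT and helium data together point to new physics that mainly affects the CMB, while late photon injection is limited by deuterium and by spectral distortions. The closest mechanism we know that leaves the photons alone is that of Diacoumis and Wong~\cite{DW}. There, neutrinos lose heat to dark matter by elastic scattering, and the shift is $|\Delta\Neff|\sim10^{-2}$ or less.

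Deuterium has meanwhile become a sharper test. A data-driven calculation with the Planck+ACT+SPT baryon density gives~\cite{Launders}
\begin{equation}\label{eq:Dpred}
10^5\,{\rm D/H}|_{\rm SM}=2.437\pm0.034 ,
\end{equation}
which is $2\sigma$ below the measured $2.527\pm0.030$~\cite{Cooke}. PRIMAT gives a similar prediction, whereas PArthENoPE agrees with the measurement~\cite{Launders,Poulin}.

In this work we give a model with $\Neff\simeq2.8$ at CMB times and standard BBN. Its ingredients have all been used before. Bosons that equilibrate with neutrinos after BBN were studied in Refs.~\cite{CHOO,BB,Escudero}, where they \emph{raise} $\Neff$ on becoming non-relativistic. Masses that depend on a cosmological field appear in Refs.~\cite{VAMP}, and the force that massive particles exert on such a field in Refs.~\cite{Kick}. The new step is to run the mass threshold backwards, so that the neutrino bath gives up energy as a salt does in adiabatic demagnetization.

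Section~\ref{sec:general} identifies the assumption that any such model must violate. Section~\ref{sec:model} presents the model and solves it. Section~\ref{sec:checks} examines the approximations and other constraints, and Section~\ref{sec:conclusions} concludes. All results are obtained analytically.

\section{General considerations: What does a low $N_{\rm eff}$ cost in deuterium?}\label{sec:general}

\subsection{Sectors no stiffer than radiation}

We assume general relativity, conserved baryon number, and separately conserved pressureless baryons and dark matter. Let $\rho$ and $P$ be the energy density and pressure of everything else. Energy conservation gives
\begin{equation}\label{eq:trace}
\frac{d(a^4\rho)}{d\ln a}=a^4(\rho-3P).
\end{equation}
A weakly coupled gas of particles with constant masses has $\rho\ge3P$ for any momentum distribution. So do positive vacuum energy and, on average, a field oscillating in a quadratic or quartic potential. In any mixture of these, $a^4\rho$ cannot decrease, whatever decays or conversions take place.

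Label deuterium burning by B and the CMB epoch by C, and let $\eta$ be the baryon-to-photon ratio. For blackbody photons, baryon conservation implies $a^4\rho_\gamma\propto(a^3n_\gamma)^{4/3}\propto\eta^{-4/3}$. Hence $\rho\ge3P$ between B and C implies
\begin{equation}\label{eq:ineq}
\frac{1+c\,\Neff^{\rm B}}{\eta_{\rm B}^{4/3}}\le\frac{1+c\,\Neff^{\rm C}}{\eta_{\rm C}^{4/3}} .
\end{equation}
Here B quantities are extrapolated past the end of $e^+e^-$ annihilation in the standard way, and $\Neff^{\rm B}$ includes all non-photon energy in $\rho$.

Under this condition $\Neff$ can fall after BBN only if photons are created, as argued in Ref.~\cite{EOW}. To lower $\Neff$ at fixed $\eta$, \emph{there must be a period with $\rho<3P$}. The mechanism of Ref.~\cite{DW} is a weak example, since the thermal motion of dark matter has $P=2\rho/3$.

\subsection{The deuterium abundance}

To translate Eq.~\eqref{eq:ineq} into D/H we use the published sensitivities~\cite{Cyburt}
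\begin{subequations}\label{eq:scal}
\begin{align}
Y_{\rm P}&\propto\eta^{0.039}\,N_\nu^{0.163}\,G^{0.35}\,\tau_n^{0.73},\\
{\rm D/H}&\propto\eta^{-1.60}\,N_\nu^{0.395}\,G^{0.95}\,\tau_n^{0.41}.
\end{align}
\end{subequations}
Let $\mathcal E$ be the ratio of $\rho$ to its SM value at equal photon temperature. We consider histories in which $\mathcal E$ and $\eta$ are constant while deuterium burns, and in which earlier physics enters only through the neutron fraction, measured by $Y_{\rm P}$. To linear order,
\begin{equation}\label{eq:Dlin}
\delta\ln{\rm D/H}=0.56\,\delta\ln Y_{\rm P}+0.75\,\delta\ln\mathcal E-1.62\,\delta\ln\eta .
\end{equation}
The coefficients follow from Eq.~\eqref{eq:scal}. Varying $\tau_n$ changes only the neutron fraction, which gives $0.41/0.73=0.56$. Varying $G$ also acts as $\mathcal E$, which gives $0.95-0.56\times0.35=0.75$. Varying $\eta$ gives $1.60+0.56\times0.039=1.62$.

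The $N_\nu$ exponent was not used and provides a check. With $\partial\ln\mathcal E/\partial\ln N_\nu=0.405$, Eq.~\eqref{eq:Dlin} predicts $0.56\times0.163+0.75\times0.405=0.395$, as it should.

Now fix $\eta_{\rm C}$, so that $\delta\ln\eta=\ln(\eta_{\rm B}/\eta_{\rm C})$, and define $\Delta=\ln[(1+c\Neff^{\rm C})/(1+3.044\,c)]$. Equation~\eqref{eq:ineq} reads $\delta\ln\mathcal E\le\Delta+\frac43\delta\ln\eta$, so
\begin{equation}\label{eq:Dbound}
\delta\ln{\rm D/H}\le0.56\,\delta\ln Y_{\rm P}+0.75\,\Delta-0.62\,\delta\ln\eta .
\end{equation}
For $\Neff^{\rm C}=2.81$ we have $\Delta=-0.032$. Unless photons are removed after BBN, $\delta\ln\eta\ge0$, and D/H falls by at least $2.4\%$ at fixed $Y_{\rm P}$. Raising $Y_{\rm P}$ from $0.2470$ to its $2\sigma$ upper limit weakens this only to $2.1\%$.

Injection completed before deuterium burning saturates the bound. Injection afterwards, with $\Neff^{\rm B}=3.044$, needs $\delta\ln\eta\ge0.024$ and lowers D/H by at least $3.9\%$.

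\subsection{Summary}

A $2.4\%$ reduction of Eq.~\eqref{eq:Dpred} raises its tension with the measurement from $2.0\sigma$ to $3.3\sigma$. With the PArthENoPE value $2.512\pm0.042$~\cite{Launders}, the change is from $0.3\sigma$ to $1.5\sigma$. These figures are at fixed baryon density; refitting it would shift D/H by a common factor in all scenarios with the same $\Neff^{\rm C}$. Table~\ref{tab:summary} collects the options. The last one uses a period with $\rho<3P$, and we turn to it now.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
Scenario & Epoch & Change in D/H\\ \hline
Electrophilic relic~\cite{EOW} & $T\sim$ MeV & $\simeq-2.4\%$\\
Electromagnetic decay~\cite{EOW} & $0.05$--$100$ s & $\simeq-2.4\%$\\
Late photon injection~\cite{Sobotka} & after BBN & $\lesssim-3.9\%$\\
This work & $T\sim$ keV & $\simeq+0.01\%$
\end{tabular}
\end{ruledtabular}
\caption{Change in D/H for $\Neff\simeq2.8$ at CMB times and fixed CMB baryon density. The first three rows follow from Eq.~\eqref{eq:Dbound} at fixed $Y_{\rm P}$.}
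\label{tab:summary}
\end{table}

\section{Draining the neutrino bath: The adiabatic case}\label{sec:model}

\subsection{The Model}

We take the neutrinos to be Majorana particles, and add a real scalar $\phi$ and $N_J$ real pseudoscalars $J_j$:
\begin{align}
\mathcal L={}&\tfrac12(\partial\phi)^2-V(\phi)+\tfrac12\sum_j\left[(\partial J_j)^2-m_j^2(\phi)J_j^2\right]\nonumber\\
&+\frac{ig}{2}\sum_jJ_j\sum_{i=1}^3\bar\nu_i\gamma_5\nu_i ,\label{eq:L}
\end{align}
\begin{equation}\label{eq:Vm}
V=V_0\,e^{-\lambda\phi/M},\qquad m^2(\phi)=\frac{m_0^2}{1+e^{2\phi/F}} .
\end{equation}
Here $\nu_i$ are the mass eigenstates, $M=2.4\times10^{18}$~GeV is the reduced Planck mass, and $m_j=c_j\,m(\phi)$. The constants $1=c_1<c_2<\dots\le2$ are distinct, so that no combination of the $J_j$ decouples. The Yukawa term can come from an operator $J(LH)^2/\Lambda^2$ with $\Lambda\sim10^6$~GeV. The decay widths are
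\begin{equation}
\Gamma_j=\frac{3g^2m_j}{16\pi}.
\end{equation}
Our benchmark is
\begin{gather}
g=3\times10^{-8},\quad m_0=100~{\rm MeV},\quad V_0=(78~{\rm eV})^4,\nonumber\\
\lambda=200,\qquad F=M/2000 .\label{eq:bench}
\end{gather}

The mechanism is as follows. During BBN the $J_j$ are too heavy to be present. Later $\phi$ rolls past zero and their mass falls through the neutrino temperature, so that pairs of neutrinos fuse into $J_j$. The rest energy of these particles passes to $\phi$ as the mass goes on falling. Their interactions then switch off, because the decay rates are proportional to the mass.

\subsection{The Cosmology}

\textbf{Nucleosynthesis.} We start $\phi$ on the radiation-era attractor of the exponential potential~\cite{Tracker},
\begin{equation}\label{eq:track}
\Omega_\phi=\frac4{\lambda^2},\quad V=\frac{4\rho}{3\lambda^2},\quad\phi=bF\ln\frac a{a_c},\quad b\equiv\frac{4M}{\lambda F}.
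\end{equation}
For the benchmark, $\Omega_\phi=10^{-4}$ and $b=40$, and $\phi$ crosses zero at photon temperature $T_c=1$~keV.

At earlier times $m=m_0$. The force exerted on $\phi$ by any $J_j$ present at $T\gtrsim m_0$ is suppressed by $e^{2\phi/F}\simeq(a/a_c)^{80}$ and is negligible. The $J_j$ have lifetimes of about $10^{-7}$~s, so they follow their equilibrium abundance, which is suppressed by $e^{-33}$ at $T=3$~MeV. Their exchange gives neutrinos an interaction of strength $g^2/m_0^2\sim10^{-8}G_F$. Neutrino decoupling is therefore standard.

The only effect on BBN is that of $\Omega_\phi$ on the expansion rate. By Eq.~\eqref{eq:scal},
\begin{equation}\label{eq:BBN}
\delta\ln Y_{\rm P}\simeq4\times10^{-5},\qquad\delta\ln{\rm D/H}\simeq10^{-4}.
\end{equation}

\textbf{Kinetic equations.} Let $f_\nu(p)$ be the occupation of each of the six neutrino states and $f_j(k)$ that of $J_j$. Scatterings are of order $g^4$ and negligible (Section~\ref{sec:checks}). Decays and inverse decays give~\cite{Escudero}
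\begin{subequations}\label{eq:boltz}
\begin{align}
(\partial_t-Hk\partial_k)f_j&=-\frac{m_j\Gamma_j}{Ek}\int_{(E-k)/2}^{(E+k)/2}\!dp\;\mathcal C_j,\\
(\partial_t-Hp\partial_p)f_\nu&=\sum_j\frac{m_j\Gamma_j}{3p^2}\int_{p+m_j^2/4p}^{\infty}\!dE\;\mathcal C_j ,
\end{align}
\end{subequations}
where $E^2=k^2+m_j^2$, $f'_\nu=f_\nu(E-p)$, and
\begin{equation}
\mathcal C_j=f_j(1-f_\nu)(1-f'_\nu)-(1+f_j)f_\nu f'_\nu .
\end{equation}
A homogeneous time-dependent mass exerts no force on the particles, so it adds no term on the left. These equations have three exact consequences, valid for any coupling.

First, each reaction trades two neutrinos for one $J_j$. The number $a^3\mathcal N$ is therefore conserved, with $\mathcal N=n_\nu+2\sum_jn_j$~\cite{CHOO}.

Second, the comoving entropy $a^3s$ cannot decrease. The left-hand sides conserve it. The collisions produce it at a rate proportional to an integral of $(X-X')\ln(X/X')\ge0$, where $X$ and $X'$ are the two terms of $\mathcal C_j$.

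This production vanishes only if $h=\ln[f_\nu/(1-f_\nu)]$ makes $h(p)+h(p')$ a function of $p+p'$ whenever $4pp'>m_1^2$. Then $dh/dp$ takes the same value at $p$ and $p'$. Any two momenta have a common partner $p'$, so $h$ is linear. Equilibrium thus means a common temperature $T$ and chemical potentials $\mu_\nu=\mu$, $\mu_j=2\mu$.

Third, collisions conserve energy, while $\partial E/\partial t=m_j\dot m_j/E$ at fixed $k$. The energy density $\rho_g$ of the $\nu$--$J$ gas obeys
\begin{equation}\label{eq:work}
\frac{d(a^4\rho_g)}{dt}=a^4\theta\,\frac{d\ln(am)}{dt},
\end{equation}
where
\begin{equation}
\theta=\rho_g-3P_g=\sum_jm_j^2\int\!\frac{d^3k}{(2\pi)^3}\frac{f_j}{E}\ge0 .
\end{equation}
The gas loses comoving energy whenever $J_j$ are present and their mass falls faster than $1/a$.

\textbf{The final value of $\Neff$.} Suppose the gas stays in equilibrium while $m/T$ goes from large to small values. We check this in Section~\ref{sec:checks}. Both $a^3s$ and $a^3\mathcal N$ are then constant, and the final state is independent of the path.

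At the end all particles are massless. With $z=e^{\mu/T}$,
\begin{equation}
\rho_g=\frac{18T^4}{\pi^2}A,\quad\mathcal N=\frac{6T^3}{\pi^2}B,\quad s=\frac{4\rho_g}{3T}-\mathcal N\ln z,
\end{equation}
where
\begin{subequations}\label{eq:AB}
\begin{align}
A(z)&=-\Li_4(-z)+\tfrac16N_J\,\Li_4(z^2),\\
B(z)&=-\Li_3(-z)+\tfrac13N_J\,\Li_3(z^2).
\end{align}
\end{subequations}
The initial state has no $J_j$ and $z=1$, so $A_0=7\pi^4/720=0.94703$ and $B_0=3\zeta(3)/4=0.90154$. We neglect the percent-level distortions of the SM spectrum, which are a small correction to a shift of less than $10\%$.

Conservation of $\sigma=s/\mathcal N$ fixes $z$:
\begin{equation}\label{eq:z}
\frac{4A(z)}{B(z)}-\ln z=\frac{4A_0}{B_0}=4.2018 .
\end{equation}
This equation has exactly one root in $0<z<1$. To see this, let a prime denote $d/d\ln z$, so that $B=A'$. The derivative of the left side is $3-4AA''/A'^2$. It is negative because the logarithm of the partition function, proportional to $A\,T^3$, is strictly convex in $(\ln z,1/T)$, which gives $12AA''>9A'^2$. The left side diverges as $z\to0$. At $z=1$ it is below $4A_0/B_0$, because $\zeta(4)/[2\zeta(3)]<A_0/B_0$.

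Conservation of $a^3\mathcal N$ multiplies $aT$ by $(B_0/B)^{1/3}$. The photons are unaffected, and so
\begin{equation}\label{eq:main}
\Neff=3.044\;\frac{A(z)}{A_0}\left(\frac{B_0}{B(z)}\right)^{4/3}.
\end{equation}
This is our main result. It counts both the neutrinos and the $J_j$, and it depends only on $N_J$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N_J$ & $z$ & $A$ & $B$ & $\Neff$ & $n_\nu/n_\nu^{\rm SM}$ & $\kappa$\\ \hline
1 & 0.6183 & 0.66224 & 0.71187 & 2.92 & 0.81 & 0.017\\
2 & 0.5104 & 0.58387 & 0.66174 & 2.83 & 0.73 & 0.029\\
3 & 0.4504 & 0.54148 & 0.63624 & 2.77 & 0.67 & 0.038
\end{tabular}
\end{ruledtabular}
\caption{Solutions of Eqs.~\eqref{eq:z} and~\eqref{eq:main}. The surviving fraction of neutrinos is $-\Li_3(-z)/B$, and $\kappa$ is defined in Eq.~\eqref{eq:kappa}. The entries can be checked with ten terms of $\Li_q(y)=\sum_\ell y^\ell/\ell^q$.}
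\label{tab:result}
\end{table}

Table~\ref{tab:result} gives the values, all within $1\sigma$ of Eq.~\eqref{eq:cmb}. The energy falls although $aT$ rises slightly, because the final states are underpopulated.

At fixed $\mathcal N$, the least energy compatible with a given entropy is that of equilibrium, and it grows with the entropy. Equation~\eqref{eq:main} is therefore a lower bound for any reaction rate. Equation~\eqref{eq:work} gives the upper bound $\Neff<3.044$, since $am$ decreases, as we show next. Smaller values of $g$ interpolate between the two.

\textbf{The fate of the extracted energy.} The field obeys
\begin{equation}\label{eq:phi}
\ddot\phi+3H\dot\phi=\frac{\lambda V}{M}+\frac{\theta/F}{1+e^{-2\phi/F}} .
\end{equation}
Both forces are positive, so $a^3\dot\phi$ increases and the field never turns back. Using $\dot\phi=bFH$ at $a_c$ and $H\propto a^{-2}$, which holds to a few percent throughout, we find
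\begin{equation}\label{eq:lower}
\frac{\dot\phi}{FH}\ge b\,\frac{a_c}{a},\qquad\frac\phi F\ge b\left(1-\frac{a_c}a\right).
\end{equation}
The mass reaches $10^{-2}T$ at $\phi/F\simeq17$, hence before $a=1.74\,a_c$. While $\theta$ is appreciable, the rate $r\equiv|\dot m/m|\simeq\dot\phi/F$ therefore exceeds $23H$, and $am$ decreases. The field leaves the attractor when the thermal force takes over, near $m\sim20\,T$. This happens at photon temperature $T_*\simeq0.8\,T_c$.

For the kinetic energy $K=\dot\phi^2/2$, Eq.~\eqref{eq:phi} gives
\begin{equation}
\frac{d(a^4K)}{dt}=a^4\left(\theta r-2HK-\dot V\right).
\end{equation}
By Eq.~\eqref{eq:work} the gas loses comoving energy at the rate $a^4\theta(r-H)$, which matches the first term to within $5\%$. The potential supplies only a fraction $O(\lambda^{-2})$ of the total density. Friction is small during the crossing, because $r\sim10^3H$ once $K$ is appreciable. Just after the crossing,
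\begin{equation}\label{eq:kappa}
\frac K{\rho_{\rm rad}}\simeq\kappa\equiv\frac{c\,(3.044-\Neff)}{1+c\,\Neff}.
\end{equation}

From then on $\theta\propto m^2$ and $V$ are negligible, and the field coasts with $K\propto a^{-6}$. This is the period with $\rho<3P$ required by Section~\ref{sec:general}:
\begin{equation}\label{eq:K}
\frac{K}{\rho_{\rm rad}}=\kappa\left(\frac{T_\gamma}{T_*}\right)^2 .
\end{equation}
Integrating $d\phi/d\ln a=\sqrt6M\,[K/(K+\rho_{\rm rad})]^{1/2}$ gives the total displacement,
\begin{equation}
\Delta\phi=\sqrt6\,M\,{\rm arcsinh}\sqrt\kappa=(0.32\text{--}0.48)\,M .
\end{equation}
The mass drops by at least $e^{-640}$, so decays and inverse decays never resume. The potential drops by at least $e^{-64}$, to below $10^{-20}~{\rm eV}^4$. At that height $\lambda^2V/M^2\ll H_0^2$, and the field is still frozen today.

The smallest scales relevant to the CMB, $k\sim0.5~{\rm Mpc}^{-1}$, enter the horizon at $T_\gamma\sim50$~eV. By then Eq.~\eqref{eq:K} is below $2\times10^{-4}$, equivalent to $\Delta\Neff\simeq10^{-3}$, and it continues to fall. The CMB sees only the radiation density in Eq.~\eqref{eq:main}.

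\section{Departures from equilibrium and other constraints}\label{sec:checks}

\textbf{On the adiabatic limit.} The mass must change slowly compared with the reactions. Let $\Gamma_T=3g^2T/16\pi$ and $x=m/T$. Equation~\eqref{eq:kappa} implies $r\lesssim\sqrt{6\kappa}\,(M/F)H$, so
\begin{equation}\label{eq:eps}
\epsilon\equiv\frac r{\Gamma_T}\lesssim\frac{7\,T_*}{g^2F}=5\times10^{-6}
\end{equation}
for the benchmark.

The $J_j$ relax at a rate of order $x^2(T/E)\Gamma_T$. The neutrinos are slower. The coefficient of $-f_\nu(p)$ in $\mathcal C_j$ is $f_j+f'_\nu$. Keeping only $f_\nu'$ and $j=1$ in Eq.~\eqref{eq:boltz} bounds their damping rate from below:
\begin{equation}
\gamma_\nu(p)\ge\Gamma_T\,\frac{x^2T^2}{3p^2}\ln\left(1+z\,e^{-x^2T/4p}\right).
\end{equation}
For $z\ge0.45$, $0.3\le x\le4$ and $T/2\le p\le10\,T$, the right side is at least $10^{-4}\,\Gamma_T$, or $20\,r$. At $x\simeq1$ and $p\simeq3T$ it exceeds $10^3r$.

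The remaining error can be estimated as follows. An entropy excess $\delta\sigma$ raises the result by
\begin{equation}
\delta\Neff=\Neff\,\frac{B}{3A}\,\delta\sigma\simeq1.1\,\delta\sigma .
\end{equation}
A mode whose value of $(E-\mu)/T$ lags by $\xi$ costs an entropy of about $\frac12f(1\mp f)\xi^2$, so the error is quadratic in the lag. There are three places where a lag occurs.
\begin{itemize}
\item Neutrinos with $p<T/2$ are $0.9\%$ of the total. If they never reacted, they would have $|\xi|\lesssim|\ln z|\le0.8$, giving $\delta\sigma\lesssim3\times10^{-3}$.
\item For $x>4$, each $J_j$ has an abundance below $3\%$ of $\mathcal N$. The neutrino distribution needs to change only at the few-percent level, and $\delta\sigma\lesssim10^{-3}$.
\item For $x<0.3$, the equilibrium state differs from the final one only at order $x^2$. The entropy cost is of order $x^4$ with a small coefficient, again $\lesssim10^{-3}$.
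\end{itemize}
We thus estimate that finite rates raise $\Neff$ by less than $0.01$, well below the precision of the Simons Observatory.

\textbf{On inhomogeneities.} On superhorizon scales every region has the same history, so adiabatic perturbations remain adiabatic~\cite{Weinberg}. A fluctuation in the crossing time leaves no radiation isocurvature, because Eq.~\eqref{eq:main} does not depend on $T_c$.

Inside the horizon, the thermal force amplifies $\delta\phi$ for $k/a\lesssim r$ during the single crossing. The growing mode is a local time delay, $\delta\phi=-\dot\phi\,\delta t$, so it grows about as much as $\dot\phi$ does, by $\sqrt{6\kappa}\,\lambda/4\lesssim25$. Primordial perturbations of size $10^{-4}$ then give a gradient energy of order $|\nabla\delta t|^2K\sim10^{-8}K$. Vacuum fluctuations have $\delta\phi/F\sim r/F\sim10^{-43}$. On these estimates the homogeneous treatment is accurate.

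\textbf{On the neutrino coupling.} After the crossing only $2\leftrightarrow2$ reactions remain. Their rate is of order $g^4T$ or less, which is below $10^{-2}H$ until recombination. The neutrinos and the $J_j$ therefore free-stream, and $\mathcal N$ is conserved. The CMB limit on such a coupling is about $2\times10^{-7}$~\cite{Forastieri}.

Today the $J_j$ are effectively massless Majoron-like particles. SN~1987A excludes $3\times10^{-7}\lesssim g\lesssim2\times10^{-5}$~\cite{SN}, and double beta decay is sensitive only to $g\sim10^{-5}$~\cite{EXO}. The benchmark has $\sqrt{N_J}\,g\simeq5\times10^{-8}$ at most and satisfies these limits.

Since the coupling is pseudoscalar and diagonal in the mass basis, it causes neither a spin-independent long-range force nor neutrino decay. The field $\phi$ couples only through $m^2(\phi)$ and so mediates no fifth force today.

\textbf{On the parameter space.} None of the benchmark values is special. We need $m_0\gtrsim50$~MeV for standard decoupling, and larger masses enter only logarithmically. The transition must follow deuterium burning and precede the entry of CMB modes, which allows $0.5\lesssim T_c/{\rm keV}\lesssim10$. At the benchmark $T_c$ and $F$, Eq.~\eqref{eq:eps} and the limits above allow $3\times10^{-9}\lesssim g\lesssim10^{-7}$.

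\textbf{On fine-tuning.} The functions in Eq.~\eqref{eq:Vm} are the renormalized ones, and no symmetry protects them. Loops of $J_j$ give a potential of order $m_0^4/64\pi^2$, about $10^{21}$--$10^{22}$ times $V_0$, which has to be cancelled. The same holds for field-independent contributions to the $J_j$ masses. This is a severe form of the tuning familiar from interacting quintessence, and the thermal scenario of Ref.~\cite{EOW} does not require it. Our model shows that such a cosmology is consistent; we have not found a technically natural version.

\section{Discussion \& Conclusions}\label{sec:conclusions}

We have asked whether $\Neff\simeq2.8$ at CMB times must leave a trace in the light elements. The answer depends on the equation of state after BBN.
\begin{itemize}
\item[i)] If $\rho\ge3P$ and no photons are removed, it must. Under the assumptions of Section~\ref{sec:general}, $\Neff=2.81$ lowers D/H by at least $2.4\%$ at fixed helium abundance and baryon density.
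\item[ii)] With a period of $\rho<3P$, it need not. The model of Eq.~\eqref{eq:L} gives
\begin{equation}
\Neff=2.92,\ 2.83,\ 2.77\quad\text{for}\quad N_J=1,\ 2,\ 3,
\end{equation}
while $\eta$ is unchanged and the abundances are standard to one part in $10^4$.
\end{itemize}
The second result adds to the classification of Ref.~\cite{EOW} a class in which only the neutrino sector changes. Limits that assume equal $\Neff$ at BBN and at recombination do not apply to it. The values in ii) are exact in the adiabatic limit. The corrections in Section~\ref{sec:checks} are estimates, and we have not performed a fit to CMB data. Such a fit should hold $Y_{\rm P}$ at its SM value.

The Simons Observatory would see the three cases at about $3\sigma$, $5\sigma$ and $6\sigma$. The model also predicts $19$--$33\%$ fewer relic neutrinos. This reduces their present mass density by the same fraction, as in other models that convert neutrinos into massless states~\cite{Convert}.

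\textit{What deuterium can decide.} Better measurements of the D+D reaction rates would separate this class from photon heating, since the two differ in D/H by at least $2.4\%$.

If the deficit in Eq.~\eqref{eq:Dpred} is confirmed, the same field could also address it, because Eq.~\eqref{eq:main} does not depend on $V$. Poulin \emph{et al.}~\cite{Poulin} showed that a transient vacuum energy raises D/H with almost no change in helium. In their best fit, an $8\%$ increase of $H$ at $T=29$~keV raises D/H by $6\%$.

A plateau $V=V_0/(1+e^{\lambda\phi/M})$ supplies such a component. Take $\lambda=20$ and $F=M/100$, with $V_0$ normalized to that increase in $H$ and the initial field chosen to roll off at $10$~keV. Then $\epsilon\simeq6\times10^{-5}$ and $K/\rho_{\rm rad}\simeq3\times10^{-4}$ at $50$~eV, so Table~\ref{tab:result} still gives $\Neff$. We have not computed the abundances for this variant. It would combine a low $\Neff$ with a \emph{raised} D/H, which Eq.~\eqref{eq:Dbound} forbids for the scenarios it covers.

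\end{document}
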